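\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bbc{{\mathbb C}}
\def\bbr{{\mathbb R}}
\def\bfl{{\bf l}}
\def\bfv{{\bf v}}
\def\bfw{{\bf w}}
\def\cald{{\mathcal D}}
\def\cali{{\mathcal I}}
\def\calp{{\mathcal P}}
\def\cals{{\mathcal S}}
\def\gt{{\mathfrak t}}

\begin{document}

\title[Constant scalar curvature on the $S^3_\bfw$ join]
{A Direct Proof of Constant Scalar Curvature\\ on the $S^3_\bfw$ Sasaki Join}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Boyer and
T{\o}nnesen-Friedman on constant scalar curvature and extremal metrics on the
join $M\star_\bfl S^3_\bfw$, where $M$ is a quasi-regular Sasaki manifold or
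orbifold of constant scalar curvature. The metrics are built on the join itself,
for all Reeb fields of the $\bfw$-cone at once. The constant scalar curvature
condition becomes an equation with three terms of evident sign, from which both
the existence and the multiplicity of solutions can be read off. We also recover
the Sasaki-Einstein case.
\end{abstract}

\maketitle

\section*{Introduction}

In K\"ahler geometry a product has constant scalar curvature (CSC) only if both
factors do. The Sasaki analogue of the product, the join \cite{BGO07}, is more
forgiving, because one may move the Reeb field afterwards. The weighted sphere
$S^3_\bfw$ with $w^0\neq w^\infty$ is not CSC. Nevertheless, Boyer and
T{\o}nnesen-Friedman proved that its join with any quasi-regular CSC Sasaki
manifold or orbifold $M$ has a CSC ray in a two dimensional cone of Reeb fields,
the $\bfw$-cone. If the transverse scalar curvature $s_N$ of $M$ is nonnegative,
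every ray of this cone is extremal. If $s_N>0$ and the join parameter $l^\infty$
is large, at least three rays are CSC. This is \cite[Theorem 3.2]{BT22}. The case
of regular $M$ is in \cite{BT16}, and multiple CSC rays were first found by
Legendre \cite{Leg11}. The purpose of this note is to give a simpler proof of all
three statements, which appear below as Theorem \ref{main}.

There are two established routes to results of this kind. In \cite{BT16,BT22} one
identifies the quotient by each quasi-regular Reeb field as a ruled orbifold,
computes its ramification and K\"ahler class, constructs metrics on it, lifts
them, and extends the family to irregular Reeb fields. The CSC rays are then
located among the roots of an explicit polynomial with a spurious triple root.
The second route, due to Apostolov and Calderbank \cite{AC21}, uses the
transformation law of the Tanaka--Webster curvature to pass to a weighted extremal
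problem on a fixed quotient; see \cite[Section 3.1]{BT22} and, for recent
applications to joins, \cite{ALP26,BT26}. CSC rays can then be sought among the
critical points of the Einstein--Hilbert functional, by way of its asymptotics at
the boundary of the cone \cite{BHLT17,BHL18,BHLT23}.

We need none of these steps. The contact form of any Reeb field in the
$\bfw$-cone is a convex combination $(1-x)\alpha_0+x\alpha_1$ of two fixed
$1$-forms, and reparametrizing $x$ gives all the metrics required, whether or not
the Reeb field is quasi-regular (Proposition \ref{ansatz}). The resulting ordinary
differential equation is never solved explicitly. In suitable coordinates $(a,b)$
on the cone, the CSC condition reads
\[
s_N\,ab(b-a)\,V+2\lambda^0a^{n+1}K_n-2\lambda^\infty b^{n+1}I_n=0,
\]
where $V,K_n,I_n$ are positive on the closed quadrant minus the origin, and
$\lambda^0,\lambda^\infty$ are positive constants proportional to $1/l^\infty$.
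The signs at $a=0$ and $b=0$ give one CSC ray. For large $l^\infty$ the three
zeros of $ab(b-a)$ give three.

The metrics are those of \cite{BT16,BT22}, and several ingredients are classical.
The ansatz is Calabi's \cite{Cal82}, in the momentum form of
\cite{KS86,HS02,ACGT08}; Futaki \cite{Fut11} has used it over a transverse
K\"ahler structure. Writing the endpoint conditions as moment equations is
standard \cite{ACGT08,BHLT23}. Our positivity argument is a convexity version of
the root counting of Hwang and Guan \cite{Hwa94,Gua95}. As in \cite{BT16}, the
last step is the intermediate value theorem. What we contribute is the direct
construction on the join and the above form of the CSC equation. The proof uses
only the three general facts recalled in Section \ref{review}.

\section{Review of Transverse K\"ahler Geometry}\label{review}

Let $\cals=(\xi,\eta,\Phi,g)$ be a Sasakian structure on a compact manifold or
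orbifold of dimension $2m+1$. On an orbifold, local statements refer to
uniformizing charts. We take $\omega=d\eta$ as the transverse K\"ahler form and
write $\rho$ and $s^T=2\operatorname{tr}_\omega\rho$ for its Ricci form and scalar
curvature, where $\operatorname{tr}_\omega\omega=m$. For a basic function
$\varphi$ we put $d^c\varphi=-d\varphi\circ\Phi$.

The metric $g$ is CSC exactly when $s^T$ is constant. It is \emph{extremal}
\cite{BGS08} when $s^T$ is a Killing potential, for instance when $s^T=\eta(X)$
for an infinitesimal automorphism $X$ of $\cals$. Both properties are preserved by
the transverse scaling $(\xi,\eta)\mapsto(c^{-1}\xi,c\eta)$, $c>0$. If
$\rho=\kappa\omega$ with a constant $\kappa>0$, then some transverse scaling of
$\cals$ is Sasaki-Einstein. We use the following standard facts
\cite[Chapters 7 and 8]{BG08}.

\begin{enumerate}
\item[(S1)] An infinitesimal automorphism $X$ with $\eta(X)>0$ is the Reeb field
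of a Sasakian structure with contact form $\eta/\eta(X)$ and the same CR structure.
\item[(S2)] If $\varphi$ is smooth and basic and $d\eta+dd^c\varphi$ is
transversally positive, then $\eta+d^c\varphi$ is the contact form of a Sasakian
structure with the same Reeb field and transverse holomorphic structure. It is
preserved by every automorphism of $\cals$ that preserves $\varphi$. We call it
\emph{isotopic} to $\cals$.
\item[(S3)] If $\Omega$ is a local, closed, nowhere zero basic $(m,0)$-form and
$\omega^m$ is a constant multiple of $h\,\Omega\wedge\bar\Omega$ with $h>0$, then
$\rho=-\frac12dd^c\log h$.
\end{enumerate}

As in \cite{BT22}, a ray of Reeb fields is called CSC, or extremal, if its
Sasakian structures are isotopic to ones with that property.

\section{The $S^3_\bfw$-Join}

\subsection{The $\bfw$-Cone}
Let $M$ be a compact quasi-regular Sasaki manifold or orbifold of dimension
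$2n+1\geq3$, with contact form $\eta_M$ and with Reeb field $\xi_M$ of period
$2\pi$. The quotient $N$ has K\"ahler form $\omega_N=d\eta_M$ and Ricci form
$\rho_N$. We assume throughout that its scalar curvature $s_N$ is constant.
Pullbacks are left out of the notation.

On $S^3\subset\bbc^2$ put $u=|z_1|^2$, $\phi_j=\arg z_j$ and
$H_j=\partial/\partial\phi_j$. Fix pairs of positive integers
$\bfl=(l^0,l^\infty)$ and $\bfw=(w^0,w^\infty)$. The weighted sphere $S^3_\bfw$
has the standard CR structure and the contact form
\[
\eta_\bfw=\frac{u\,d\phi_1+(1-u)\,d\phi_2}{w^0u+w^\infty(1-u)} .
\]
The join $M_{\bfl,\bfw}=M\star_\bfl S^3_\bfw$ is the quotient of $M\times S^3$ by
the locally free circle action generated by
\[
L=l^\infty\xi_M-l^0(w^0H_1+w^\infty H_2).
\]
Its Sasakian structure has contact form $l^0\eta_M+l^\infty\eta_\bfw$, and its CR
structure is the direct sum $\cald=\cald_M\oplus\cald_{S^3}$ of those of the
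factors. We regard forms on the join as $L$-basic forms on $M\times S^3$. The
arithmetic conditions under which the join is a manifold will play no role.

The \emph{$\bfw$-cone} $\gt^+_\bfw$ consists of the fields
$\xi_\bfv=v^0H_1+v^\infty H_2$ with real $v^0,v^\infty>0$. By (S1) each is the
Reeb field of a Sasakian structure $\cals_\bfv$, with contact form $\eta_\bfv$. Set
\begin{equation}\label{ab}
\lambda^0=\frac{l^0w^0}{l^\infty},\qquad
\lambda^\infty=\frac{l^0w^\infty}{l^\infty},\qquad
a=\frac{\lambda^\infty}{v^\infty},\qquad b=\frac{\lambda^0}{v^0}.
\end{equation}
Then $(a,b)$ ranges over the open quadrant, and the rays of $\gt^+_\bfw$
correspond bijectively to the ratios $b/a\in(0,\infty)$. We write
\[
p(x)=(1-x)a+xb,\qquad 0\leq x\leq1 .
\]

On the dense open set $U=\{0<u<1\}$ define
\[
\alpha_0=\frac{d\phi_2}{v^\infty}+a\,\eta_M,\quad
\alpha_1=\frac{d\phi_1}{v^0}+b\,\eta_M,\quad
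\theta=\alpha_1-\alpha_0,\quad
t=\frac{\log u}{2v^0}-\frac{\log(1-u)}{2v^\infty}.
\]
Both $\alpha_j$ are invariant under $L$ and $\xi_\bfv$, vanish on $L$, and equal
$1$ on $\xi_\bfv$. So they are forms on the join, and $\theta$ is basic for
$\xi_\bfv$. Dividing $l^0\eta_M+l^\infty\eta_\bfw$ by its value on $\xi_\bfv$
gives
\begin{equation}\label{etav}
\eta_\bfv=(1-x_\bfv)\alpha_0+x_\bfv\alpha_1,\qquad
x_\bfv(u)=\frac{v^0u}{v^0u+v^\infty(1-u)},
\end{equation}
and $x_\bfv$ is an increasing diffeomorphism of $[0,1]$. Moreover,
\begin{equation}\label{theta}
d\theta=(b-a)\,\omega_N,\qquad d^ct=\theta .
\end{equation}
The first identity is clear. The second holds because both sides vanish on
$\xi_\bfv$, while on $\cald$ the form $dt+i\theta$ equals
$\frac{dz_1}{v^0z_1}-\frac{dz_2}{v^\infty z_2}$, which is complex linear.

\subsection{The Transverse K\"ahler Structures}
We now replace $x_\bfv$ in \eqref{etav} by another diffeomorphism of $[0,1]$.

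\begin{proposition}\label{ansatz}
Let $\xi_\bfv\in\gt^+_\bfw$, and let $F\in C^\infty([0,1])$ be positive on $(0,1)$
with
\begin{equation}\label{bc}
F(0)=F(1)=0,\qquad F'(0)=2v^0a^n,\qquad F'(1)=-2v^\infty b^n .
\end{equation}
Then there is an increasing diffeomorphism $x=x(u)$ of $[0,1]$ such that
$\eta=(1-x)\alpha_0+x\alpha_1$ is the contact form of a Sasakian structure on
$M_{\bfl,\bfw}$ isotopic to $\cals_\bfv$. Every affine function of $x$ is a
Killing potential, and
\begin{equation}\label{curv}
\rho=\rho_N-\frac12\,d\Bigl(\frac{F'(x)}{p(x)^n}\,\theta\Bigr),\qquad
s^T=\frac{s_N}{p(x)}-\frac{F''(x)}{p(x)^n}.
\end{equation}
\end{proposition}

\begin{proof}
\emph{The function $x$.} By \eqref{bc}, $\Theta=F/p^n$ has simple zeros at $0$ and
$1$, with slopes $2v^0$ and $-2v^\infty$. So a primitive of $1/\Theta$ has the
form
\[
T(x)=\frac{\log x}{2v^0}-\frac{\log(1-x)}{2v^\infty}
+\text{(a smooth function on $[0,1]$)}.
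\]
Both $T$ and $t$ are increasing diffeomorphisms $(0,1)\to\bbr$. Define $x(u)$ by
$T(x)=t(u)$, so that $dx=\Theta\,dt$. The equation $e^{2v^0T(x)}=e^{2v^0t(u)}$ has
the form $xA(x)=uB(u)$ with $A,B$ smooth and positive on $[0,1)$. Hence $x(u)$
extends smoothly to $u=0$ with $x'(0)>0$. The same argument with
$e^{-2v^\infty T}$ applies at $u=1$.

\emph{The Sasakian structure.} Since $x-x_\bfv$ vanishes at both endpoints,
$(x-x_\bfv)\,t'(u)$ has a primitive $\varphi(u)$ that is smooth on $[0,1]$. By
\eqref{etav} and \eqref{theta},
\[
\eta=\eta_\bfv+(x-x_\bfv)\theta=\eta_\bfv+d^c\varphi ,
\]
so $\eta$ extends smoothly to the whole join. On $U$,
\begin{equation}\label{omega}
\omega=d\eta=p(x)\,\omega_N+dx\wedge\theta
=p(x)\,\omega_N+x'(u)\,du\wedge\theta ,
\end{equation}
and $d\eta_\bfv$ is given by the same formula with $x_\bfv$ in place of $x$. The
$(1,1)$-forms $\omega_N$ and $du\wedge\theta=dt\wedge d^ct/t'(u)$ are
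semipositive, and their coefficients in both formulas are continuous and positive
on $[0,1]$. Thus $\omega\geq c\,d\eta_\bfv$ for some $c>0$, on $U$ and hence
everywhere, and (S2) applies. The new structure is preserved by $H_1$ and
$\xi_\bfv$, and $\eta(v^0H_1)=x$, $\eta(\xi_\bfv)=1$. So affine functions of $x$
are Killing potentials.

\emph{The curvature.} By continuity it suffices to work on $U$. Let
$\zeta_1,\dots,\zeta_n$ be local holomorphic coordinates on $N$. The basic
$(n+1,0)$-form
\[
\Omega=d\zeta_1\wedge\dots\wedge d\zeta_n\wedge(dt+i\theta)
\]
is nowhere zero, and it is closed because $d\theta$ is a $(1,1)$-form on $N$. By
\eqref{omega} we have $\omega^{n+1}=(n+1)F\,\omega_N^n\wedge dt\wedge\theta$. So
(S3), applied to $M$ and to the join, gives $\rho=\rho_N-\frac12dd^c\log F$. Since
$d^c\log F=(F'/F)\,\Theta\,\theta=(F'/p^n)\,\theta$, this is the first formula in
\eqref{curv}. For any function $G(x)$ we have
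$d(G\theta)=G'dx\wedge\theta+Gp'\omega_N$, and therefore
\begin{equation}\label{trace}
\operatorname{tr}_\omega d(G\theta)=G'+\frac{np'}{p}\,G=\frac{(p^nG)'}{p^n}.
\end{equation}
Together with $2\operatorname{tr}_\omega\rho_N=s_N/p$, this gives the second
formula.
\end{proof}

We call these structures \emph{admissible}. Up to normalization they are the
admissible structures of \cite{BT16,BT22}, whose momentum coordinate is $2x-1$.

\section{Extremal and CSC Metrics on the Join}

\subsection{The Boundary Value Problem}
For $j\geq0$ put
\[
I_j=\int_0^1(1-x)\,p^j\,dx,\qquad K_j=\int_0^1x\,p^j\,dx .
\]

\begin{lemma}\label{ode}
For each $\xi_\bfv\in\gt^+_\bfw$ there is exactly one affine function $S(x)$ with
\begin{equation}\label{moments}
\int_0^1(1-x)\,Sp^n\,dx=s_NI_{n-1}+2v^0a^n,\qquad
\int_0^1x\,Sp^n\,dx=s_NK_{n-1}+2v^\infty b^n .
\end{equation}
If $s_N\geq0$, or if $S$ is constant, then there is an admissible structure with
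Reeb field $\xi_\bfv$ and $s^T=S(x)$.
\end{lemma}

\begin{proof}
Equations \eqref{moments} prescribe the inner products in $L^2(p^ndx)$ of $S$ with
a basis of the affine functions, so they determine $S$. Define $F$ by
\[
F''=p^n\Bigl(\frac{s_N}{p}-S\Bigr),\qquad F(0)=F(1)=0 .
\]
Integration by parts gives $F'(0)=-\int_0^1(1-x)F''dx$ and
$F'(1)=\int_0^1xF''dx$, so \eqref{moments} says that $F$ satisfies \eqref{bc}. By
Proposition \ref{ansatz} it remains to show that $F>0$ on $(0,1)$.

The function $s_N/p-S$ is convex if $s_N\geq0$, and monotone if $S$ is constant.
In both cases the set $\{F''<0\}$ is an interval. Let $c\in(0,1)$ be a critical
point of $F$. Since $F'(0)>F'(c)>F'(1)$, this interval contains a point on each
side of $c$, so $F''(c)<0$. Thus $F$ has no local minimum in $(0,1)$. As it
vanishes at the endpoints, it is positive between them.
\end{proof}

\subsection{Constant Scalar Curvature}

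\begin{lemma}\label{csc}
The function $S$ is constant if and only if $E(a,b)=0$, where
\begin{equation}\label{E}
E(a,b)=s_N\,ab(b-a)\,V+2\lambda^0a^{n+1}K_n-2\lambda^\infty b^{n+1}I_n
\end{equation}
and $V=\frac12\int_0^1\!\int_0^1(y-x)^2p(x)^{n-1}p(y)^{n-1}\,dx\,dy$.
\end{lemma}

\begin{proof}
For constant $S$ the left sides of \eqref{moments} are $SI_n$ and $SK_n$. So a
constant solution exists exactly when
\[
K_n\,(s_NI_{n-1}+2v^0a^n)-I_n\,(s_NK_{n-1}+2v^\infty b^n)=0 .
\]
Multiply by $ab$ and use $v^0b=\lambda^0$, $v^\infty a=\lambda^\infty$. The result
is $E=0$, because
\[
I_{n-1}K_n-K_{n-1}I_n=\int_0^1\!\!\int_0^1(y-x)\,p(x)^{n-1}p(y)^n\,dx\,dy=(b-a)V .
\]
The last equality is Chebyshev's symmetrization: average with the integral in
which $x$ and $y$ are exchanged, and use $p(y)-p(x)=(b-a)(y-x)$.
\end{proof}

We can now prove the theorem of Boyer and T{\o}nnesen-Friedman. Their assumption
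$w^0>w^\infty$ is not needed.

\begin{theorem}\label{main}
Let $M$ be a compact quasi-regular Sasaki manifold or orbifold over a K\"ahler
orbifold $N$ of constant scalar curvature $s_N$, and let
$M_{\bfl,\bfw}=M\star_\bfl S^3_\bfw$.
\begin{enumerate}
\item The cone $\gt^+_\bfw$ contains a CSC ray.
\item If $s_N\geq0$, every ray of $\gt^+_\bfw$ is extremal.
\item If $s_N>0$ and $l^\infty$ is sufficiently large, with $M$, $l^0$ and $\bfw$
fixed, then $\gt^+_\bfw$ contains at least three CSC rays.
\end{enumerate}
In each case the metrics can be taken to be admissible.
\end{theorem}

\begin{proof}
Part (2) follows from Lemma \ref{ode}, since $S(x)$ is a Killing potential.

By Lemmas \ref{ode} and \ref{csc}, every zero of $E$ with $a,b>0$ gives a CSC ray.
The functions $V,I_n,K_n$ are homogeneous polynomials in $(a,b)$. They are
positive for $a,b\geq0$, $(a,b)\neq(0,0)$, and do not depend on $\bfl$ or $\bfw$.
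Thus $E$ is a homogeneous polynomial, of degree $2n+1$, and \eqref{E} shows that
\[
E(0,1)<0<E(1,0).
\]
The intermediate value theorem proves (1).

Let $s_N>0$ and fix $0<\beta<1$. As $l^\infty\to\infty$ we have
$\lambda^0,\lambda^\infty\to0$, so $E$ tends pointwise to $s_N\,ab(b-a)V$. For
large $l^\infty$ the signs of $E$ at the successive points
\[
(0,1),\qquad(\beta,1),\qquad(1,\beta),\qquad(1,0)
\]
are therefore $-,+,-,+$. So $E$ vanishes on three distinct rays of the open
quadrant, which proves (3).
\end{proof}

\begin{remark}
In (3) it suffices that $s_N\,l^\infty\geq66\,n\,l^0\max(w^0,w^\infty)$. Indeed,
take $\beta=1-\frac1{2n}$. At $(\beta,1)$ and $(1,\beta)$ we have
$\beta\leq p\leq1$, so $I_n,K_n\leq\frac12$ and $V\geq\beta^{2n-2}/12$. The first
term of \eqref{E} then has absolute value at least
$s_N\beta^{2n-1}/(24n)>s_N/(24en)>s_N/(66n)$. The other two have opposite signs,
so their sum has absolute value at most $\max(\lambda^0,\lambda^\infty)$.
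\end{remark}

\begin{remark}
For comparison, let $f$ be the polynomial of \cite[Section 3]{BT22}, with $d_N=n$
and $s_N=2nA_N$. Evaluating the integrals in \eqref{E} gives
\[
f\Bigl(\frac{w^\infty}{w^0}\,k\Bigr)
=\frac{l^\infty(n+1)^2(n+2)(w^\infty)^{2n+3}}{2w^0}\,(k-1)^3\,E(1,k).
\]
So $E$ is $f$ with its spurious triple root removed. This identity is not used in
the proofs.
\end{remark}

\section{The Sasaki-Einstein Case}

The same formulas give the companion result \cite[Theorem 3.3]{BT22}, together
with the polynomial of \cite[Section 4]{BT22}. For regular $M$ these metrics go
back to \cite{GMSW04}.

\begin{theorem}\label{se}
Suppose that $\rho_N=\cali_N\,\omega_N$ and $l^\infty\cali_N=l^0(w^0+w^\infty)$.
Then exactly one ray of $\gt^+_\bfw$ carries admissible CSC structures, and one of
these is Sasaki-Einstein. On this ray $k=b/a=w^0v^\infty/(w^\infty v^0)$ is the
unique positive root of
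\[
\calp_\bfw(k)=\sum_{j=0}^{n+1}\bigl((w^0+w^\infty)j-(n+1)w^0\bigr)k^j ,
\]
and $k>1$ if $w^0>w^\infty$.
\end{theorem}

The hypothesis holds when $N$ is positive K\"ahler-Einstein, $[\omega_N/2\pi]$ is
primitive, and $l^0,l^\infty$ are the relative Fano indices, as assumed in
\cite{BT22}.

\begin{proof}
Consider any admissible structure. Put $\kappa=v^0+v^\infty$ and
$G(x)=2v^0(1-x)-2v^\infty x$. By \eqref{theta}, \eqref{omega} and the hypothesis,
\[
\kappa\omega+\tfrac12d(G\theta)=(v^\infty a+v^0b)\,\omega_N
=(\lambda^\infty+\lambda^0)\,\omega_N=\rho_N .
\]
With $R=F'-p^nG$, equations \eqref{curv} and \eqref{trace} now give
\[
\rho=\kappa\omega-\tfrac12\,d\bigl(p^{-n}R\,\theta\bigr),\qquad
s^T=2(n+1)\kappa-p^{-n}R'.
\]
By \eqref{bc}, $R(0)=R(1)=0$. If $s^T$ is constant, then $R'$ is a constant
multiple of $p^n$, which forces $R=0$. Hence $\rho=\kappa\omega$, and a transverse
scaling is Sasaki-Einstein.

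Integrating $F'=p^nG$ over $[0,1]$ gives $v^0I_n=v^\infty K_n$, that is,
$w^\infty bK_n=w^0aI_n$. The binomial theorem and the beta integral give
\[
I_n=\frac{a^n}{(n+1)(n+2)}\sum_{j=0}^n(n+1-j)k^j,\qquad
K_n=\frac{a^n}{(n+1)(n+2)}\sum_{j=0}^n(j+1)k^j,
\]
so this condition is $\calp_\bfw(k)=0$. The coefficients of $\calp_\bfw$ increase
with $j$ from a negative value to a positive one. By Descartes' rule of signs it
has exactly one positive root. So there is at most one admissible CSC ray, and
Theorem \ref{main} provides one. Finally,
$\calp_\bfw(1)=\frac12(n+1)(n+2)(w^\infty-w^0)$ is negative when $w^0>w^\infty$,
and then the root exceeds $1$.
\end{proof}

\end{document}
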